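\documentclass[reqno,10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\HJ}{\operatorname{HJ}}

\title{Primitive recursive bounds for nilpotent van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the van der Waerden and Hales--Jewett numbers of nilpotent groups of any given class, along polynomials of any given degree, are bounded by a primitive recursive function of the size of the configuration and the number of colors.
\end{abstract}

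\maketitle

\section{Introduction}

This paper extends Shelah's primitive recursive bound for van der Waerden numbers to nilpotent groups. Write $f^{(m)}$ for the $m$-th iterate of a function $f$, and set
$$A_1(x):=2^x,\qquad A_{j+1}(x):=A_j^{(x)}(x).$$
Each $A_j$ is primitive recursive.

\begin{teo}\label{vdw}
There is an absolute constant $C$ for which the following holds. Let $s,D,k,r\ge1$, let $G$ be a nilpotent group of class at most $s$, and let
$$g_j(n)=T_1^{p_{1,j}(n)}\cdots T_l^{p_{l,j}(n)},\qquad 1\le j\le k,$$
where $T_1,\ldots,T_l\in G$ and the $p_{i,j}$ are integer valued polynomials of degree at most $D$ vanishing at $0$. Put
$$N:=A_{2sD+1}^{(C)}(k+r).$$
Then every coloring of $G$ with $r$ colors has a monochromatic configuration
$$h,\ hg_1(n),\ \ldots,\ hg_k(n)$$
in which $1\le n\le N$ and $h$ is a product of at most $N$ factors $g_j(n')^{\pm1}$ with $1\le n'\le N$.
\end{teo}

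We deduce this from a nilpotent polynomial Hales--Jewett theorem with the same bounds (Theorem \ref{main}). The level $2sD+1$ depends on neither $k$ nor $r$, and for $s=D=1$ it is the level of Shelah's bound. It does depend on $s$ and $D$. If these vary too, our bound is of Ackermann type, and we do not know whether it can then be made primitive recursive.

\subsection{Historical background}

The color focusing proofs of the theorems of van der Waerden and of Hales and Jewett \cite{HJ} iterate the previous bound each time a point is added to the configuration, and so give bounds which are not primitive recursive in $k$. Shelah \cite{Sh1} found the first primitive recursive bounds for both theorems. For arithmetic progressions far better estimates are now known, beginning with the work of Gowers \cite{Go}.

\medskip
Bergelson and Leibman proved the polynomial van der Waerden theorem in abelian groups \cite{BL1} and the polynomial Hales--Jewett theorem \cite{BL2}. Walters \cite{Walters} gave combinatorial proofs, and Shelah \cite{Sh2} obtained primitive recursive bounds. We claim no improvement in the abelian case.

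\medskip
For nilpotent groups, the existence of monochromatic configurations is due to Leibman \cite{L94,L98}. Versions of Hales--Jewett type were proved by Bergelson and Leibman \cite{BL3}, Zorin-Kranich \cite{ZK}, and Johnson and Richter \cite{JR}. These results are qualitative. Color focusing combined with PET induction gives a bound for each fixed configuration, but its level grows with $k$. To our knowledge, no bound primitive recursive in $k$ and $r$ was known even for the Heisenberg group and linear exponents.

\subsection{Overview of the proof}

The usual deduction of van der Waerden's theorem from the Hales--Jewett theorem fails here for two reasons. First, $g_i(n+n')$ differs from $g_i(n)g_i(n')$. Second, the factors coming from the variable part of a combinatorial line do not commute with those coming from its fixed part. Both errors are of lower order in each variable taken separately. To measure this order we use the groups of polynomials attached to the shifts of a filtration, which go back to Leibman \cite{L02}. As in Walsh \cite[\S4]{Walsh}, we induct on the shift and use that translation and conjugation preserve the coset of a polynomial modulo the next group. The facts we need are proved in \S\ref{poly}.

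\medskip
We then pass to a subspace on which the coloring cannot detect these errors. This is a noncommutative form of the insensitivity method of Shelah \cite{Sh1,Sh2}, and it is set up in \S\ref{ins}. The induction hypothesis gives insensitivity near one polynomial $g_i$ at a time, so the main point is to retain it while the others are treated. For this we work with formal products and record the \emph{type} of a product at each variable. The base point of each subspace we construct has trivial type at all surviving variables, and this is enough to preserve what was gained earlier.

\medskip
After $k$ such passes, one application of the ordinary Hales--Jewett theorem finishes the argument. This is done in \S\ref{proof}. Each step of the filtration costs two levels of the hierarchy $(A_j)$, however many polynomials there are. Two other consequences are given in \S\ref{further}, and the appendix illustrates the definitions.

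\section{Polynomial maps on finite sets}\label{poly}

A \emph{filtration of length $d\ge1$} on a group $G$ is a chain of subgroups $G=G_1\supseteq G_2\supseteq\cdots$ with $[G_i,G_j]\subseteq G_{i+j}$ for all $i,j$ and $G_i=\{1\}$ for $i>d$. We fix such a filtration until the end of \S\ref{proof}.

\medskip
Let $V$ be a finite set. The maps $2^V\to G$ form a group under pointwise multiplication. For $x\in G$ and $e\subseteq V$, let $x^e$ be the map whose value at $\alpha$ is $x$ if $e\subseteq\alpha$ and $1$ otherwise. In particular, $x^\emptyset$ is constant.

\begin{defi}
For $t\ge0$, let $\PP_t(V)$ be the group generated by the maps $x^e$ with $\emptyset\ne e\subseteq V$ and $x\in G_{|e|+t}$. Let $\QQ_t(V)$ be the group generated by $\PP_t(V)$ and the constants.
\end{defi}

Thus $\PP_0(V)\supseteq\PP_1(V)\supseteq\cdots\supseteq\PP_d(V)=\{1\}$, and every $g\in\PP_0(V)$ satisfies $g(\emptyset)=1$.

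\begin{lema}\label{algebra}
Let $t\ge0$ and $g\in\PP_t(V)$.
\begin{enumerate}[(i)]
\item Let $(\alpha_a)_{a\in W}$ be disjoint nonempty subsets of $V$, and write $\alpha_\beta:=\bigcup_{a\in\beta}\alpha_a$ for $\beta\subseteq W$. Then $\beta\mapsto g(\alpha_\beta)$ belongs to $\PP_t(W)$. In particular, for $I\subseteq V$ the restriction $g|_I$ of $g$ to $2^I$ belongs to $\PP_t(I)$.
\item $\PP_{t+1}(V)$ is normal in $\QQ_t(V)$, and in the quotient the constants commute with the image of $\PP_t(V)$.
\item If $I,\beta\subseteq V$ are disjoint, the map $\gamma\mapsto g(\beta\cup\gamma)$ on $2^I$ belongs to $\QQ_t(I)$ and is congruent to $g(\beta)\,g|_I$ modulo $\PP_{t+1}(I)$.
\end{enumerate}
\end{lema}

\begin{proof}
The substitution in (i) is a homomorphism. It sends a generator $x^e$ to $1$ unless $e\subseteq\alpha_W$. In that case it sends it to $x^{\bar e}$, where $\bar e=\{a:\alpha_a\cap e\ne\emptyset\}$. Since $1\le|\bar e|\le|e|$, this proves (i).

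For (ii) we use the identity $[x^e,y^{e'}]=[x,y]^{e\cup e'}$. It shows that the commutator of a generator of $\PP_{t+1}(V)$ with a generator of $\PP_t(V)$ lies in $\PP_{t+1}(V)$. Taking $e'=\emptyset$ and $y\in G_1$, it also shows that the commutator of a generator of $\PP_t(V)$ with a constant lies in $\PP_{t+1}(V)$. The generating sets are closed under inverses, so (ii) follows.

By (ii), the assignment $g\mapsto g(\beta)\,g|_I$ is a homomorphism modulo $\PP_{t+1}(I)$. It therefore suffices to check (iii) for a generator $g=x^e$. If $e\not\subseteq\beta\cup I$, or $e\subseteq\beta$, or $e\subseteq I$, the two maps are equal. Otherwise $g(\beta)\,g|_I=1$ and the translated map is $x^{e\cap I}$. This lies in $\PP_{t+1}(I)$ because $1\le|e\cap I|\le|e|-1$.
\end{proof}

We use one outside result. Write $[m]:=\{1,\ldots,m\}$. A \emph{combinatorial line} in $[k]^m$ consists of $k$ words $u^1,\ldots,u^k$ which agree outside some nonempty set $\beta\subseteq[m]$, with $u^i$ identically equal to $i$ on $\beta$. Let $\HJ(k,r)$ be the least $m$ such that every $r$-coloring of $[k]^m$ has a monochromatic line.

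\begin{teo}[Shelah \cite{Sh1}]\label{shelah}
There is an absolute constant $C$ such that $\HJ(k,r)\le A_3^{(C)}(x)$ whenever $x\ge2$ and $k,r\le x$.
\end{teo}

We fix an integer $C\ge3$ with this property. Below we freely use that $A_j(x)$ is nondecreasing in $j$ and $x$, and that $A_j(x)\ge2^x\ge2x$. Our main result is the following.

\begin{teo}\label{main}
Let $0\le t<d$, let $x\ge2$ and $k,r\le x$, and put $N:=A_{2(d-t)+1}^{(C)}(x)$. Suppose that $|V|\ge N$ and $g_1,\ldots,g_k\in\PP_t(V)$. Then, for every $r$-coloring $\chi$ of $G$, there are a nonempty set $\alpha\subseteq V$ and an element $h\in G$ with
$$\chi(hg_1(\alpha))=\cdots=\chi(hg_k(\alpha)).$$
Moreover, $h$ is a product of at most $N$ factors $g_i(\gamma)^{\pm1}$ with $\gamma\subseteq V$.
\end{teo}

\section{Insensitive colorings}\label{ins}

The integers $k$ and $r$ are fixed throughout this section.

\subsection{Terms and subspaces}

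Let $F(V)$ be the free group on the symbols $\langle i,\beta\rangle$ with $i\in[k]$ and $\emptyset\ne\beta\subseteq V$. We call its elements \emph{terms} and write $|w|$ for the length of a term $w$. We set $\langle i,\emptyset\rangle:=1$ and omit braces around singletons. Three kinds of homomorphisms will be used.

\begin{itemize}
\item For $v\in V$, the \emph{type} $\tau_v$ takes values in the free group on $e_1,\ldots,e_k$. It sends $\langle i,\beta\rangle$ to $e_i$ if $v\in\beta$, and to $1$ otherwise.
\item For $\gamma\subseteq V$, the \emph{deletion} $w\mapsto w-\gamma$ sends $\langle i,\beta\rangle$ to $\langle i,\beta\setminus\gamma\rangle$.
\item For disjoint nonempty sets $(\alpha_a)_{a\in W}$ in $V$, the \emph{substitution} $\sigma:F(W)\to F(V)$ sends $\langle i,\beta\rangle$ to $\langle i,\alpha_\beta\rangle$.
\end{itemize}

Deletions and substitutions do not increase length, and deleting $\gamma$ does not change the type at points outside $\gamma$. Checking on symbols, we also have
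\begin{equation}\label{subst}
\tau_v(\sigma(w))=\tau_a(w)\quad(v\in\alpha_a),\qquad \sigma(w)-\alpha_a=\sigma(w-a).
\end{equation}

\begin{defi}[insensitivity]
A coloring $\psi$ of $F(V)$ is \emph{$(i,L)$-insensitive at $v\in V$} if $\psi(w)=\psi(w')$ whenever
$$|w|,|w'|\le L,\qquad \tau_v(w)=\tau_v(w')=e_i,\qquad w-v=w'-v.$$
\end{defi}

\begin{lema}\label{sets}
Let $\beta\subseteq V$, and suppose that $\psi$ is $(i,L+|\beta|)$-insensitive at every point of $\beta$. Let $w,w'$ have length at most $L$ and type $e_i$ at every point of $\beta$. If $w-\beta=w'-\beta$, then $\psi(w)=\psi(w')$.
\end{lema}

\begin{proof}
Write $\beta=\{v_1,\ldots,v_m\}$, and for $0\le c\le m$ put
$$w_c:=(w-\{v_1,\ldots,v_c\})\,\langle i,v_1\rangle\cdots\langle i,v_c\rangle.$$
The terms $w_{c-1}$ and $w_c$ have length at most $L+m$ and type $e_i$ at $v_c$, and they become equal when $v_c$ is deleted. Hence $\psi(w)=\psi(w_m)$. Since $w_m$ depends only on $w-\beta$, the lemma follows.
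\end{proof}

\begin{defi}[subspaces]
A \emph{subspace} of $V$ indexed by a finite set $W$ consists of disjoint nonempty \emph{blocks} $(\alpha_a)_{a\in W}$ in $V$ and a \emph{base} $b\in F(V)$ such that
\begin{equation}\label{base}
\tau_v(b)=1\qquad\text{for every }v\in\alpha_W.
\end{equation}
Its \emph{dimension} is $|W|$. A coloring $\psi$ of $F(V)$ \emph{induces} the coloring $w\mapsto\psi(b\,\sigma(w))$ of $F(W)$.
\end{defi}

Subspaces can be composed. If a subspace of $W$ has base $b'$ and blocks $\beta_c$, then the base $b\,\sigma(b')$ and the blocks $\alpha_{\beta_c}$ form a subspace of $V$, by \eqref{subst}. It induces the same coloring as the two subspaces applied in succession, and its base has length at most $|b|+|b'|$. The next lemma is the reason for requiring \eqref{base}.

\begin{lema}\label{persist}
Consider a subspace as above and let $a\in W$. If $\psi$ is $(i,L+|b|+|\alpha_a|)$-insensitive at every point of $\alpha_a$, then the induced coloring is $(i,L)$-insensitive at $a$.
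\end{lema}

\begin{proof}
Let $w,w'\in F(W)$ have length at most $L$ and type $e_i$ at $a$, with $w-a=w'-a$. By \eqref{subst} and \eqref{base}, the terms $b\,\sigma(w)$ and $b\,\sigma(w')$ have type $e_i$ at every point of $\alpha_a$. Deleting $\alpha_a$ turns each of them into $(b-\alpha_a)\,\sigma(w-a)$. Their lengths are at most $L+|b|$, so Lemma \ref{sets} applies.
\end{proof}

\subsection{Finding insensitive subspaces}\label{finding}

Fix $0\le t<d-1$ and assume that Theorem \ref{main} holds for $t+1$, with any number of polynomials and colors. Write
$$j:=2(d-t)-1\ge3,$$
so that the bound in this hypothesis is $A_j^{(C)}$.

\medskip
Given $g_1,\ldots,g_k\in\PP_t(V)$, let $\ev:F(V)\to G$ be the homomorphism sending $\langle i,\beta\rangle$ to $g_i(\beta)$. We call a coloring of $F(V)$ \emph{admissible} if it equals $\chi\circ\ev$ for some such $g_1,\ldots,g_k$ and some $r$-coloring $\chi$ of $G$. An admissible coloring induces an admissible coloring on every subspace. Indeed, the induced coloring comes from the coloring $z\mapsto\chi(\ev(b)z)$ and the maps $\beta\mapsto g_i(\alpha_\beta)$, which lie in $\PP_t(W)$ by Lemma \ref{algebra}(i).

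\medskip
We first create one insensitive variable while keeping any prescribed set of other variables. For $y\ge2$, put
$$n(y):=A_j^{(C)}\big(A_1^{(5)}(y)\big).$$

\begin{prop}\label{one}
Let $y\ge2$ and $V=U\sqcup I$, with $k,r,|U|\le y$ and $|I|=n(y)$. Let $\psi$ be an admissible coloring of $F(V)$ and let $i\in[k]$. Then there is a subspace indexed by $U\sqcup\{*\}$ with the following properties.
\begin{enumerate}[(i)]
\item The block of each $u\in U$ is $\{u\}$, and the block of $*$ is contained in $I$.
\item The base has length at most $(2y+1)n(y)+2$.
\item The induced coloring is $(i,y)$-insensitive at $*$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\psi=\chi\circ\ev$. Let $\mathcal W$ be the set of terms in $F(U\sqcup\{*\})$ which have length at most $y$ and type $e_i$ at $*$. There are fewer than $k2^{|U|+1}$ symbols, so
$$|\mathcal W|\le(k2^{|U|+2})^y\le2^{2y^2+2y}\le A_1^{(3)}(y).$$
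It follows that both $|\mathcal W|$ and $r^{|\mathcal W|}$ are at most $A_1^{(5)}(y)$.

For $w\in F(U\sqcup\{*\})$ and $\gamma\subseteq I$, let $w_\gamma\in F(V)$ be the term obtained by replacing $*$ with $\gamma$ in every symbol. In particular, $w_\emptyset=w-*$. Let $\rho$ be the homomorphism sending $e_c$ to $g_c|_I$ for each $c\in[k]$. We claim that
\begin{equation}\label{leading}
\big(\gamma\mapsto\ev(w_\gamma)\big)\equiv\ev(w_\emptyset)\,\rho(\tau_*(w))\pmod{\PP_{t+1}(I)}.
\end{equation}
This is immediate for a symbol not involving $*$, and it is Lemma \ref{algebra}(iii) for a symbol involving $*$. By Lemma \ref{algebra}(ii), both sides define homomorphisms into $\QQ_t(I)/\PP_{t+1}(I)$. This proves the claim.

For $w\in\mathcal W$, define
$$q_{w,\gamma}:=\langle i,\gamma\rangle^{-1}w_\gamma w_\emptyset^{-1}\in F(V),\qquad p_w(\gamma):=\ev(q_{w,\gamma}).$$
By \eqref{leading} and Lemma \ref{algebra}(ii), each $p_w$ belongs to $\PP_{t+1}(I)$. The choice $w=\langle i,*\rangle$ gives $p_w=1$.

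The term $q_{w,\gamma}$ has length at most $2y+1$, and its type is trivial at every point of $V$. Indeed, at a point of $\gamma$ the type is $e_i^{-1}e_i$, at a point $u\in U$ it is $\tau_u(w)\tau_u(w)^{-1}$, and the points of $I\setminus\gamma$ do not occur in the term.

Now color $G$ by
$$\chi^*(z):=\Big(\chi\big(g_i(I)\,z\,\ev(w_\emptyset)\big)\Big)_{w\in\mathcal W}.$$
Apply Theorem \ref{main} for $t+1$ to this coloring and the maps $p_w$. As one of these maps is trivial, we obtain a nonempty $\alpha\subseteq I$ and an element $h$ with
\begin{equation}\label{lower}
\chi^*(h\,p_w(\alpha))=\chi^*(h)\qquad\text{for all }w\in\mathcal W.
\end{equation}
Here $h$ is a product of at most $n(y)$ factors $p_w(\gamma)^{\pm1}$. Let $\tilde h\in F(V)$ be the corresponding product of the terms $q_{w,\gamma}^{\pm1}$, and set
$$b:=\langle i,I\rangle\,\tilde h\,\langle i,\alpha\rangle^{-1}.$$
Since $\tilde h$ has trivial type everywhere, $b$ has trivial type on $U\cup\alpha$. Hence $b$, the singletons of $U$ and the block $\alpha$ form a subspace satisfying (i) and (ii).

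Finally, the $w$-th coordinate of \eqref{lower} gives
$$\psi(b\,w_\alpha)=\chi\big(g_i(I)\,h\,p_w(\alpha)\ev(w_\emptyset)\big)=\chi\big(g_i(I)\,h\ev(w_\emptyset)\big)$$
for every $w\in\mathcal W$. The last expression depends only on $w-*$, which proves (iii).
\end{proof}

Put $\Theta:=A_j^{(C+7)}$ and $\Psi(x):=\Theta^{(x)}(x)$. Both $y$ and $n(y)$ are at most $M:=A_j^{(C+5)}(y)$, and $2M^2+3M+3\le2^{2^M}\le\Theta(y)$. Consequently the base $b$ in Proposition \ref{one} satisfies
\begin{equation}\label{budget}
y+n(y)+|b|+1\le\Theta(y).
\end{equation}

\begin{prop}\label{many}
Let $x\ge2$, $k,r\le x$ and $|V|\ge\Psi(x)$. Let $\psi$ be an admissible coloring of $F(V)$ and let $i\in[k]$. Then there is a subspace with base $b$ and blocks $\alpha_1,\ldots,\alpha_x$ such that
\begin{equation}\label{size}
x+|b|+\sum_{a=1}^x|\alpha_a|\le\Psi(x)
\end{equation}
and the induced coloring is $(i,x)$-insensitive at every point.
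\end{prop}

\begin{proof}
Set $y_1:=x$ and $y_{a+1}:=\Theta(y_a)$, so that $y_{x+1}=\Psi(x)$. By \eqref{budget},
\begin{equation}\label{pools}
x+\sum_{c<a}n(y_c)\le y_a\qquad(1\le a\le x+1).
\end{equation}
We may therefore choose disjoint sets $I_1,\ldots,I_x\subseteq V$ with $|I_a|=n(y_a)$ and restrict to their union.

We replace $I_a$ by a single variable $*_a$, for $a=x,x-1,\ldots,1$ in turn. Before step $a$ the index set is $U\sqcup I_a$, where
$$U=I_1\cup\cdots\cup I_{a-1}\cup\{*_{a+1},\ldots,*_x\}.$$
Inductively, the current coloring is admissible and is $(i,y_{a+1})$-insensitive at $*_{a+1},\ldots,*_x$. By \eqref{pools} we have $|U|\le y_a$. Proposition \ref{one} then gives a subspace, with base $b_a$ say, on which the coloring is $(i,y_a)$-insensitive at the new variable $*_a$. The blocks of $*_{a+1},\ldots,*_x$ are singletons, and $y_a+|b_a|+1\le y_{a+1}$. By Lemma \ref{persist}, the new coloring is $(i,y_a)$-insensitive at these variables too.

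Composing the $x$ subspaces gives the required insensitivity. Summing \eqref{budget} over $y=y_1,\ldots,y_x$ gives \eqref{size}.
\end{proof}

\section{Proof of the main theorems}\label{proof}

\subsection{Proof of Theorem \ref{main}}

We use descending induction on $t$. Write $m:=\HJ(k,r)$, so that $m\le A_3^{(C)}(x)$.

\medskip
Suppose first that $t=d-1$. The nontrivial generators of $\PP_{d-1}(V)$ are attached to singletons and take values in the abelian group $G_d$. Hence $g_i(\alpha)=\prod_{v\in\alpha}g_i(\{v\})$. Identify $[m]$ with a subset of $V$ and give $u\in[k]^m$ the color of $\prod_{v\in[m]}g_{u_v}(\{v\})$. A monochromatic line with variable set $\alpha$ yields the conclusion, with $h$ the product over its fixed coordinates.

\medskip
Now let $t<d-1$, assume the theorem for $t+1$, and use the notation of \S\ref{finding}. The bound to be proved is $N=A_{j+2}^{(C)}(x)$. Set
$$z_0:=A_3^{(C+1)}(x),\qquad z_i:=\Psi(z_{i-1})\quad(1\le i\le k).$$
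Then $z_0\ge\max(2m,2x,C+7)$. We first check that $z_k\le N$. For $z\ge C+7$ we have $(C+7)z\le2^z$, and so
$$\Psi(z)=A_j^{((C+7)z)}(z)\le A_{j+1}\big((C+7)z\big)\le A_{j+1}^{(2)}(z).$$
Therefore $z_k\le A_{j+1}^{(2x)}(z_0)\le A_{j+2}(z_0)$. On integers at least $2$ we have $A_{j+2}\ge A_4\ge A_3^{(2)}$. Since $2(C-1)\ge C+1$, this gives $z_0\le A_{j+2}^{(C-1)}(x)$, and hence $z_k\le N$.

\medskip
Start with the admissible coloring $\chi\circ\ev$ of $F(V)$. For $i=k,k-1,\ldots,1$ in turn, apply Proposition \ref{many} to the current coloring, with index $i$ and with $z_{i-1}$ in place of $x$. We claim that after step $i$ the dimension is $z_{i-1}$ and the coloring is $(i',z_{i-1})$-insensitive at every point, for all $i'\ge i$. The dimension and the case $i'=i$ are given by the proposition. For $i'>i$, the coloring was $(i',z_i)$-insensitive before the step, and the claim follows from Lemma \ref{persist} and \eqref{size}.

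Composing these subspaces gives a subspace of $V$ indexed by $[z_0]$, with base $b$, blocks $\alpha_a$ and substitution $\sigma$. By \eqref{size},
$$|b|\le\sum_{i=1}^k(z_i-z_{i-1})=z_k-z_0.$$
The induced coloring $\psi$ is $(i,z_0)$-insensitive at every point, for every $i\in[k]$.

\medskip
For $u\in[k]^m$, put
$$w(u):=\langle u_1,1\rangle\langle u_2,2\rangle\cdots\langle u_m,m\rangle.$$
The coloring $u\mapsto\psi(w(u))$ has a monochromatic line $u^1,\ldots,u^k$, with variable set $\beta$ say. The term $w_0:=w(u^i)-\beta$ does not depend on $i$. For each $i$, the terms $w(u^i)$ and $w_0\langle i,\beta\rangle$ have length at most $m$ and type $e_i$ at every point of $\beta$, and deleting $\beta$ turns both into $w_0$. Since $z_0\ge2m$, Lemma \ref{sets} gives
$$\psi(w_0\langle i,\beta\rangle)=\psi(w(u^i)).$$
The right side is independent of $i$. The left side equals $\chi(hg_i(\alpha_\beta))$, where $h:=\ev(b\,\sigma(w_0))$. The set $\alpha_\beta$ is nonempty, and $|b\,\sigma(w_0)|\le z_k-z_0+m\le N$. This completes the induction. \qed

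\subsection{Proof of Theorem \ref{vdw}}

Let $G=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be the lower central series. The groups $G_i:=\Gamma_{\lceil i/D\rceil}$ form a filtration of length $sD$. Take $V=[N]$. For $T\in G$ and $1\le c\le D$ we have $T\in G_c$. The map $\alpha\mapsto T^{\binom{|\alpha|}{c}}$ is the product of the maps $T^e$ with $|e|=c$, so it belongs to $\PP_0(V)$.

Each $p_{i,j}(n)$ is an integer combination of $\binom n1,\ldots,\binom nD$. Hence the maps $\alpha\mapsto g_j(|\alpha|)$ belong to $\PP_0(V)$. Apply Theorem \ref{main} to these maps together with the trivial map, with $t=0$ and $x=k+r$, and take $n=|\alpha|$. \qed

\section{Further results}\label{further}

Theorem \ref{main} does not require the group to be finitely generated or torsion free, and so it gives bounds which are uniform over rings. Let $U_{s+1}(R)$ be the group of upper unitriangular matrices of size $s+1$ over a commutative ring $R$.

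\begin{coro}
Let $g_1,\ldots,g_k\in U_{s+1}(R[X])$ have entries of degree at most $D$, with $g_j(0)=1$, and put $N:=A_{2sD+1}^{(C)}(k+r)$. For any $u_1,\ldots,u_N\in R$, every $r$-coloring of $U_{s+1}(R)$ has a monochromatic configuration $h,hg_1(u),\ldots,hg_k(u)$ in which $u=\sum_{v\in\alpha}u_v$ for some nonempty $\alpha\subseteq[N]$. In particular, if $|R|\ge2^N$, there is such a configuration with $u\ne0$.
\end{coro}

\begin{proof}
Let $G_i$ consist of the matrices whose first $\lceil i/D\rceil-1$ superdiagonals vanish. This is a filtration of length $sD$. Clearing one superdiagonal at a time writes $g_j$ as a product of elementary matrices $E_{a,b}(P)$ with $P(0)=0$ and $\deg P\le D(b-a)$. For such a polynomial we can expand
$$P\Big(\sum_{v\in\alpha}u_v\Big)=\sum_{\substack{e\subseteq\alpha\\1\le|e|\le D(b-a)}}c_e$$
with $c_e\in R$ independent of $\alpha$. Since $E_{a,b}(c_e)\in G_{|e|}$, the map $\alpha\mapsto g_j(\sum_{v\in\alpha}u_v)$ lies in $\PP_0([N])$, and Theorem \ref{main} applies. If $|R|\ge2^N$, the $u_v$ can be chosen greedily so that no nonempty sum vanishes.
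\end{proof}

We also obtain a quantitative form of topological multiple recurrence.

\begin{coro}
Let $G$ and $g_1,\ldots,g_k$ be as in Theorem \ref{vdw}. Suppose that $G$ acts on a nonempty set $X$ which is covered by $r$ translates of a set $U$, and put $N:=A_{2sD+1}^{(C)}(kr+1)$. For any integers $n_1,\ldots,n_N$ there is a nonempty $\alpha\subseteq[N]$ such that $n=\sum_{v\in\alpha}n_v$ satisfies
$$U\cap g_1(n)U\cap\cdots\cap g_k(n)U\ne\emptyset.$$
In particular, this applies to every nonempty open subset of a compact minimal $G$-system.
\end{coro}

\begin{proof}
Write $X=c_1U\cup\cdots\cup c_rU$ and fix $x_0\in X$. Color $z\in G$ by the least $a$ such that $x_0\in zc_aU$. Use the filtration from the proof of Theorem \ref{vdw}. Each function $\alpha\mapsto p_{i,j}(\sum_{v\in\alpha}n_v)$ has the form $\sum_{e\subseteq\alpha,\,1\le|e|\le D}m_e$, and the coefficients $m_e$ are integers by M\"obius inversion. Hence the $kr$ maps $\alpha\mapsto c_ag_j(\sum_{v\in\alpha}n_v)c_a^{-1}$ lie in $\PP_0([N])$.

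Apply Theorem \ref{main} to these maps and the trivial map. If the resulting configuration has color $a$, then $c_a^{-1}h^{-1}x_0$ lies in $U$ and in every $g_j(n)U$.
\end{proof}

\appendix
\section{Some examples of types}

\begin{ej}
Let $G=G_1=G_2=\mathbb Z$ and $G_3=\{0\}$, and take $g_1(\alpha)=|\alpha|^2$. Here $\PP_1(V)$ consists of the additive set functions. The terms $\langle1,\{a,b\}\rangle$ and $\langle1,a\rangle\langle1,b\rangle$ have type $e_1$ at $a$ and agree once $a$ is deleted. After substituting blocks, their values differ by $2|\alpha_a||\alpha_b|$, which is additive in $\alpha_a$. Insensitivity at $a$ says that the coloring does not see this difference.
\end{ej}

\begin{ej}
Let $G$ be the discrete Heisenberg group with generators $T,S$, filtered by its lower central series. Take $g_1(\alpha)=T^{|\alpha|}$ and $g_2(\alpha)=S^{|\alpha|}$. The terms $\langle1,a\rangle\langle2,b\rangle$ and $\langle2,b\rangle\langle1,a\rangle$ have type $e_1$ at $a$ and agree once $a$ is deleted. Their values differ by $[T,S]^{|\alpha_a||\alpha_b|}$, which belongs to $\PP_1$ as a function of $\alpha_a$. This is the error that arises when the variable part of a line is moved past its fixed part.

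By contrast, the values of $\langle1,a\rangle\langle2,a\rangle$ and $\langle2,a\rangle\langle1,a\rangle$ differ by $[T,S]^{|\alpha_a|^2}$, which is not of lower order. Their types $e_1e_2$ and $e_2e_1$ must be distinguished, and this is why types take values in a free group.
\end{ej}

\end{document}
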